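\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The forest ratios and the degrees]{The Forest Ratios And The Degrees of A Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_j$ be the number of spanning forests with $j$ components in a connected graph with $n$ vertices and $m$ edges. Richman, Shokrieh and Wu proved that $f_2/f_1\ge (n-1)^2/(4m)$, and asked whether the bounds coming from Mason's inequalities can be improved for the other ratios $f_{j+1}/f_j$ as well. We prove that $f_{j+1}/f_j\ge n(n-j)/(12jm)$ for every $j$. This has the optimal order for all $j$ and all $m\ge n$. When $j\to\infty$ and $j=o(n)$, we obtain the optimal constant $1/4$ in place of $1/12$. The proof uses successive random vertex eliminations to write the expected number of components of a random forest as an average of sums of squares. It also shows that complete graphs asymptotically maximize, among simple graphs, the probability that a uniformly random forest is connected.
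\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $f_j$ be the number of its spanning forests with $j$ components. These numbers count the independent sets of the cycle matroid of $G$. They are also the coefficients of the partition function of the arboreal gas, the random forest model studied in \cite{LuP}, \cite{CJ} and \cite{BCHS}. We call $f_{j+1}/f_j$ the $j$-th \emph{forest ratio}. A lower bound for it is the same thing as an upper bound for the expected number of edges cut by a uniformly random forest with $j+1$ components.

Mason's inequalities, proved for all matroids in \cite{ALOV} and \cite{BH}, give
\begin{equation}\label{eqn mason}
\frac{f_{j+1}}{f_j}\ge\frac{n-j}{m-n+j+1}.
\end{equation}
For graphs and $j=1$ much more is true. Richman, Shokrieh and Wu \cite{RSW} proved that
\begin{equation}\label{eqn rsw}
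\frac{f_2}{f_1}\ge\frac{(n-1)^2}{4m}.
\end{equation}
Thus a random two-component forest cuts, on average, at most about twice the average degree many edges. By the work of Kassel, Kenyon and Wu \cite{KKW}, this is asymptotically sharp for lattices. The proof in \cite{RSW} identifies $f_2/f_1$ with a sum of squares of resistances. That sum is the invariant $y$ which Cinkir \cite{Ci} had used to bound the tau constant of a metrized graph, and for bridgeless graphs \cite[Theorem 6.9]{Ci} gives (\ref{eqn rsw}) with an extra factor $(n+6)/n$. The following question was left open.

\begin{question}\cite[\S1.1]{RSW}\label{question}
Can the bounds on the forest ratios given by Mason's inequalities be strengthened for graphs, for general values of $j$?
\end{question}

In this paper, we answer Question \ref{question} by proving that
$$\frac{f_{j+1}}{f_j}\ge\frac{n(n-j)}{12jm}\qquad\text{for all }1\le j\le n-1 .$$
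When $m\ge 2n$, this improves (\ref{eqn mason}) by a factor of order $n/j$. For every $j$ and every $m\ge n$, it is best possible up to an absolute constant. When $j\to\infty$ and $j=o(n)$, we prove the lower bound $(1-o(1))n^2/(4jm)$, which complete graphs attain. We do not determine the best constant for fixed $j\ge2$ or for $j$ proportional to $n$.

These bounds come from an inequality for the arboreal gas. Choose a forest $F$ with probability proportional to $\beta^{|F|}$, where $|F|$ is its number of edges. We show that, for every $\beta>0$ and every vertex $q$, the expected number of components of $F$ is at least
$$1+\frac12\sum_{u\ne q}\frac{1}{1+\beta\deg(u)}.$$
It follows that the number of forests of $G$ is at least $\prod_{u\neq q}(1+1/\deg(u))^{1/2}$ times the number of its spanning trees. The constant $\frac12$ is optimal in both statements.

Our method is modelled on that of \cite{Ci}. There, an invariant is written as an exact average over successive reductions of the graph, and is evaluated on the very small graphs that remain. A sum of squares is then bounded by Foster's identity and the Cauchy--Schwarz inequality. The obstacle to doing this for forests is that circuit reductions do not preserve their numbers. However, a randomized star-mesh transformation preserves them on average. We apply it until only an edge and a base vertex are left, and we prove a sum of squares identity on the resulting triangle.

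The probability distribution behind this transformation is due to Sabot, Tarr\`es and Zeng \cite{STZ}; see also \cite{SZ} and \cite{LW}. Its relation to forests is, in different coordinates, the integral formula of Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS}, which builds on \cite{CJ}. We give short proofs of these known facts in \S\ref{sec elim}. The new results begin in \S\ref{sec succ}.

\section{Weighted graphs and their forest polynomials}\label{sec prelim}

In this section, we fix notation and collect the results on forests that we will use.

A \emph{graph} is finite and connected, has no loops, may have parallel edges, and has $n\ge2$ vertices. All forests are spanning. We write $c(F)$ for the number of components of a forest $F$, and $\partial F$ for the set of edges of the graph which join different components of $F$. Counting the pairs formed by a $j$-component forest and one of its edges gives
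\begin{equation}\label{eqn double}
(n-j)f_j=\sum_{F:\;c(F)=j+1}|\partial F| .
\end{equation}

\begin{theorem}\cite{Le}, \cite{ALOV}, \cite{BH}\label{thm logconcave}
For every graph, $f_j^2\ge f_{j-1}f_{j+1}$ for $2\le j\le n-1$.
\end{theorem}

A \emph{weighted graph} on a set $V$ of $n$ vertices is a symmetric matrix $W=(W_{uv})$ with nonnegative entries and zero diagonal. It is \emph{positive} if $W_{uv}>0$ whenever $u\ne v$. The degree of $u$ is $d_u=\sum_vW_{uv}$, and the Laplacian is $L=\operatorname{diag}(d_u)-W$. A sum indexed by $uv$ runs over unordered pairs of distinct vertices. For a set $F$ of such pairs, let $W(F)=\prod_{uv\in F}W_{uv}$. We define
$$Z(W)=\sum_FW(F),\qquad N(W)=\frac1{Z(W)}\sum_F\big(c(F)-1\big)W(F),$$
where $F$ runs over all forests on $V$. The \emph{forest polynomial} $Z(W)$ is affine in each variable $W_{uv}$. Since $c(F)=n-|F|$, Euler's formula applied to each monomial gives
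\begin{equation}\label{eqn euler}
Z(W)N(W)=(n-1)Z(W)-\sum_{uv}W_{uv}\frac{\partial Z}{\partial W_{uv}}.
\end{equation}

For a graph $G$, let $P_G(z)=\sum_{j=1}^nf_jz^{j-1}$. Given $z>0$, let $zW_{uv}$ be the number of edges of $G$ between $u$ and $v$. For this weighted graph,
\begin{equation}\label{eqn dictionary}
d_u=\frac{\deg(u)}z,\qquad N(W)=\frac{zP_G'(z)}{P_G(z)}.
\end{equation}

We write $A[S]$ for the principal submatrix of $A$ indexed by $S$. The empty determinant is $1$.

\begin{theorem}\cite{Ch}\label{thm matrixforest}
If $\emptyset\neq R\subseteq V$, then $\det L[V\setminus R]$ is the sum of $W(F)$ over the forests $F$ in which every component contains exactly one vertex of $R$.
\end{theorem}

\begin{remark}
One can apply (\ref{eqn rsw}) inside each component of a $j$-component forest. A forest with $j+1$ components then arises in at most $\binom{j+1}2$ ways, and the Cauchy--Schwarz inequality gives $f_{j+1}/f_j\ge (n-j)^2/(2j(j+1)m)$. This loses a factor of order $j$, and it is weaker than (\ref{eqn mason}) as soon as $j\ge\sqrt n$.
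\end{remark}

\section{Vertex eliminations}\label{sec elim}

In this section, we describe how the forest polynomial changes when one vertex is eliminated. Throughout \S\ref{sec elim} and \S\ref{sec succ}, $W$ is a positive weighted graph on $V$, $q\in V$ is a fixed base vertex, and $U=V\setminus\{q\}$.

For $h\in\RR^U$, let $H$ be the symmetric $U\times U$ matrix with $H_{uu}=h_u$ and $H_{uv}=-W_{uv}$ for $u\neq v$. Let $\Omega$ be the set of $h$ for which $H$ is positive definite. For $h\in\Omega$ we put
$$g=H^{-1},\qquad \psi=g\eta,\qquad\text{where }\eta_u=W_{uq}.$$
We extend these to $V$ by $\psi_q=1$ and $g_{uq}=g_{qu}=0$ for all $u\in V$. The equation $H\psi=\eta$ then reads
\begin{equation}\label{eqn harmonic}
h_u\psi_u=\sum_{v\in V}W_{uv}\psi_v\qquad(u\in U).
\end{equation}
In matrix products, vectors are restricted to $U$. We define a function on $\Omega$ by
$$\nu_W(h)=\frac{1}{(2\pi)^{|U|/2}\sqrt{\det H}}\exp\Big(-\frac12(\one-\psi)^TH(\one-\psi)\Big).$$
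If $U$ is empty, then $\Omega$ is a point and $\nu_W=1$. If $U$ consists of one vertex of degree $d$, then $\nu_W$ is the function
$$p_d(t)=\frac1{\sqrt{2\pi t}}\exp\Big(-\frac{(t-d)^2}{2t}\Big),\qquad t>0 .$$

Let $u\in U$ and $t>0$. The \emph{elimination of $u$ with pivot $t$} produces the positive weighted graph $W^{u,t}$ on $V\setminus\{u\}$ given by
$$W^{u,t}_{vw}=W_{vw}+\frac{W_{uv}W_{uw}}t\qquad(v\ne w).$$
For $t=d_u$, this is the star-mesh transformation of circuit theory.

\begin{lemma}\cite{STZ}, \cite{SZ}, \cite{LW}\label{lem elim}
Let $u\in U$, and let $h\in\RR^U$ have $t:=h_u>0$. Put $h'_v=h_v-W_{uv}^2/t$ for $v\in U\setminus\{u\}$, and use primes for the objects attached to $W^{u,t}$ and $h'$. Then $h\in\Omega$ if and only if $h'\in\Omega'$. In that case $g'$ and $\psi'$ are the restrictions of $g$ and $\psi$, and
$$\det H=t\det H',\qquad \nu_W(h)=p_{d_u}(t)\,\nu_{W^{u,t}}(h').$$
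\end{lemma}
\begin{proof}
The matrix $H'$ is the Schur complement of the entry $H_{uu}$. Eliminating the unknown $\psi_u$ from $H\psi=\eta$ gives the system $H'\psi'=\eta'$. This proves everything except the last formula.

Let $\phi=\one-\psi$, and let $\phi'=\one-\psi'$ be its restriction to $U\setminus\{u\}$. Completing the square gives
$$\phi^TH\phi=\frac{(H\phi)_u^2}{t}+\phi'^TH'\phi'.$$
Since $(H\phi)_u=(H\one)_u-\eta_u=t-d_u$, the last formula follows.
\end{proof}

By Lemma \ref{lem elim}, Equation (\ref{eqn harmonic}) and induction on $|U|$, we have $\psi_u>0$ for all $u$.

\begin{lemma}\cite{STZ}, \cite{SZ}, \cite{LW}\label{lem laplace}
The function $\nu_W$ is a probability density on $\Omega$. Denote the corresponding expectation by $\EE$. If $\lambda_u>0$ for $u\in U$ and $\lambda_q=1$, then
\begin{equation}\label{eqn laplace}
\EE\exp\Big(-\frac12\sum_{u\in U}(\lambda_u^2-1)h_u\Big)
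=\exp\Big(-\sum_{uv}W_{uv}(\lambda_u\lambda_v-1)\Big)\prod_{u\in U}\frac1{\lambda_u}.
\end{equation}
\end{lemma}
\begin{proof}
The substitution $t\mapsto d^2/t$ shows that $\int p_d(t)\,dt=\int (d/t)p_d(t)\,dt$. The substitution $s=(t-d)/\sqrt t$ turns the average of these two integrals into $(2\pi)^{-1/2}\int_\RR e^{-s^2/2}ds=1$. Hence $p_d$ is a probability density. The map $h\mapsto(t,h')$ in Lemma \ref{lem elim} has Jacobian $1$, so the first statement follows by induction.

Now apply the first statement to the weights $\lambda_u\lambda_vW_{uv}$, and write the variables of integration as $\lambda_u^2h_u$. The entries of $H$ are multiplied by $\lambda_u\lambda_v$, and $\psi_u$ is divided by $\lambda_u$. We obtain
$$1=\prod_{u\in U}\lambda_u\cdot\EE\exp\Big(-\frac12\big[(\lambda-\psi)^TH(\lambda-\psi)-(\one-\psi)^TH(\one-\psi)\big]\Big).$$
Since $H\psi=\eta$, the bracket equals $\sum_{u\in U}(\lambda_u^2-1)h_u-2\sum_{uv}W_{uv}(\lambda_u\lambda_v-1)$.
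\end{proof}

In particular, for $d,\lambda>0$ we have
\begin{equation}\label{eqn onedim}
\int_0^\infty e^{-(\lambda^2-1)t/2}p_d(t)\,dt=\frac{e^{-d(\lambda-1)}}{\lambda},\qquad\int_0^\infty t\,p_d(t)\,dt=1+d .
\end{equation}
Lemma \ref{lem elim} now says that $h_u$ has density $p_{d_u}$, and that $h'$ has conditional density $\nu_{W^{u,t}}$ given $h_u=t$. So $h$ can be generated by eliminating the vertices of $U$ one at a time, \emph{in any order}.

The next theorem is equivalent, by the substitution $\psi_u=e^{t_u}$, to the integral formula of \cite{BCHS}. The cancellation at the end of our proof is that of Liu and Chow \cite{LC}.

\begin{theorem}\label{thm det}
We have $Z(W)=\EE[\det H]$. Consequently, for each $u\in U$,
\begin{equation}\label{eqn elimination}
Z(W)=\int_0^\infty t\,Z(W^{u,t})\,p_{d_u}(t)\,dt .
\end{equation}
\end{theorem}
\begin{proof}
Put $\lambda_u=\sqrt{1-2s_u}$ in (\ref{eqn laplace}). This gives the moment generating function $\EE\exp(\sum s_uh_u)$ near $s=0$. Modulo the squares $s_u^2$, its Taylor series agrees with that of
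$$\exp\Big(\sum_{u\in U}(1+d_u)s_u-\sum_{uv\subseteq U}W_{uv}s_us_v\Big).$$
Hence, for $S\subseteq U$,
$$\EE\prod_{u\in S}h_u=\sum_M(-1)^{|M|}W(M)\prod_{u\in S\setminus V(M)}(1+d_u),$$
where $M$ runs over the matchings in $S$, and $V(M)$ is the set of vertices covered by $M$. The determinant of $H$ is affine in each $h_u$. Therefore
\begin{align*}
\EE[\det H]&=\sum_M(-1)^{|M|}W(M)\det(I+L)[U\setminus V(M)]\\
&=\sum_{M,R}(-1)^{|M|}W(M)\det L[U\setminus(V(M)\cup R)],
\end{align*}
where $M$ runs over the matchings in $U$ and $R\subseteq U\setminus V(M)$.

Expand the last determinant by Theorem \ref{thm matrixforest}, and add the edges of $M$ to each forest that occurs. We obtain a sum over the forests $F$ in which each component not containing $q$ carries exactly one mark. A mark is either a vertex, counted with sign $+1$, or an edge, counted with sign $-1$. A tree has one more vertex than it has edges, so the total contribution of $F$ is $W(F)$. This proves the first formula. The second follows from the first and Lemma \ref{lem elim}.
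\end{proof}

\section{Successive vertex elimination}\label{sec succ}

In this section, we eliminate all vertices other than $q$ and the two end points of a given edge. A computation on the remaining triangle leads to a formula for $N(W)$ in which every term is nonnegative.

\begin{notation}
For $h\in\Omega$ and distinct $u,v\in V$, we set
$$b_{uv}=\frac{\psi_v}{\psi_u}\,g_{uu}-g_{uv},\qquad
Q_{uv}=\frac{\psi_u}{\psi_v}\,b_{uv}^2+\frac{\psi_v}{\psi_u}\,b_{vu}^2-b_{uv}b_{vu}.$$
Note that $b_{qv}=0$ and $Q_{uv}=Q_{vu}\ge0$.
\end{notation}

The following lemma plays the role of Foster's identity.

\begin{lemma}\label{lem foster}
For each $u\in U$, we have $\sum_{v\neq u}W_{uv}b_{uv}=1$. Hence
$$\sum_{uv}W_{uv}(b_{uv}+b_{vu})=n-1 .$$
\end{lemma}
\begin{proof}
By (\ref{eqn harmonic}), the first sum is $h_ug_{uu}-\sum_{v\in U}W_{uv}g_{vu}=(Hg)_{uu}=1$. Now sum over $u\in U$.
\end{proof}

\begin{lemma}\label{lem triangle}
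Let $u\ne v$, and suppose that $V=\{u,v\}\cup\{q\}$. Then
\begin{equation}\label{eqn edge}
\EE\big[(b_{uv}+b_{vu})\det H\big]-\frac{\partial Z}{\partial W_{uv}}=\EE\big[Q_{uv}\det H\big].
\end{equation}
\end{lemma}
\begin{proof}
Write $w=W_{uv}$. Suppose first that one of the two vertices, say $v$, is $q$. Then $Z=1+w$, $\det H=h_u$, $\psi_u=w/h_u$, $b_{uq}=1/w$ and $Q_{uq}=1/(wh_u)$. Both sides of (\ref{eqn edge}) equal $1/w$.

Now suppose that $u$, $v$, $q$ are distinct. Write $\alpha=W_{uq}$, $\gamma=W_{vq}$, and
$$\Delta=\det H=h_uh_v-w^2,\qquad A=\alpha h_v+w\gamma,\qquad B=\gamma h_u+w\alpha .$$
We have $Z=1+\alpha+\gamma+w+\sigma$, where $\sigma=\alpha\gamma+w\alpha+w\gamma$. Inverting $H$ gives $\psi_u=A/\Delta$ and $\psi_v=B/\Delta$, and then
$$b_{uv}=\frac{\gamma}{A},\qquad b_{vu}=\frac{\alpha}{B},\qquad Q_{uv}=\frac{\alpha^2-\alpha\gamma+\gamma^2}{AB}.$$

We first show that $1/A$ and $1/B$ have the same expectation. The variable $h_v$ has density $p_{w+\gamma}$. Write $1/A=\int_0^\infty e^{-sA}ds$, and apply (\ref{eqn onedim}) with $\lambda=\sqrt{1+2\alpha s}$. Then substitute $\lambda=1+\alpha\xi$, so that $s=\xi+\alpha\xi^2/2$ and $ds=\lambda\,d\xi$. We find
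$$\EE\Big[\frac1A\Big]=\int_0^\infty e^{-sw\gamma-(w+\gamma)(\lambda-1)}\frac{ds}{\lambda}
=\int_0^\infty e^{-\sigma\xi-w\alpha\gamma\xi^2/2}\,d\xi=:J .$$
The last integral is symmetric in $\alpha$ and $\gamma$. Hence $\EE[1/B]=J$ as well.

Direct expansion gives $AB=\alpha\gamma\Delta+w(\alpha A+\gamma B)$. Dividing by $AB$ and taking expectations, we obtain
\begin{equation}\label{eqn right}
\EE[Q_{uv}\Delta]=\frac{\alpha^2-\alpha\gamma+\gamma^2}{\alpha\gamma}\big(1-w(\alpha+\gamma)J\big).
\end{equation}

Eliminating $v$ leaves one edge, of weight $A/h_v$. Thus $\EE[\Delta\mid h_v]=h_v+A$, by Lemma \ref{lem elim} and (\ref{eqn onedim}). Since $h_v=(A-w\gamma)/\alpha$, this gives the first of the following formulas, and the second follows by symmetry:
$$\EE[b_{uv}\Delta]=\gamma+\frac\gamma\alpha(1-w\gamma J),\qquad
\EE[b_{vu}\Delta]=\alpha+\frac\alpha\gamma(1-w\alpha J).$$
As $\partial Z/\partial w=1+\alpha+\gamma$, the left side of (\ref{eqn edge}) is
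$$\frac{\alpha^2-\alpha\gamma+\gamma^2-w(\alpha^3+\gamma^3)J}{\alpha\gamma}.$$
This agrees with (\ref{eqn right}), because $\alpha^3+\gamma^3=(\alpha+\gamma)(\alpha^2-\alpha\gamma+\gamma^2)$.
\end{proof}

We can now remove the restriction on the number of vertices.

\begin{proposition}\label{prop edge}
Equation (\ref{eqn edge}) holds for every positive weighted graph and all distinct $u,v\in V$.
\end{proposition}
\begin{proof}
Eliminate the vertices of $U\setminus\{u,v\}$ successively, in a fixed order. Let $D$ be the product of the pivots. Let $\widetilde W$ be the resulting weighted graph on $\{u,v\}\cup\{q\}$, and let $\widetilde H$ be the resulting matrix. By Lemma \ref{lem elim}, we have $\det H=D\det\widetilde H$, and the quantities $b_{uv}$, $b_{vu}$, $Q_{uv}$ are unchanged by the eliminations. Moreover, given the pivots, the diagonal of $\widetilde H$ has density $\nu_{\widetilde W}$. Theorem \ref{thm det} therefore gives
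\begin{equation}\label{eqn successive}
Z(W)=\EE\big[D\,Z(\widetilde W)\big].
\end{equation}

An elimination uses only the weights at the eliminated vertex. Hence the joint distribution of the pivots does not depend on $W_{uv}$. For given pivots, neither $\widetilde W_{uv}-W_{uv}$ nor any other weight of $\widetilde W$ depends on $W_{uv}$. So both sides of (\ref{eqn successive}) are affine functions of $W_{uv}$, and comparing their slopes gives
$$\frac{\partial Z}{\partial W_{uv}}(W)=\EE\Big[D\,\frac{\partial Z}{\partial \widetilde W_{uv}}(\widetilde W)\Big].$$
Apply Lemma \ref{lem triangle} to $\widetilde W$, multiply by $D$, and average over the pivots. All three terms are nonnegative. They are integrable, because the formulas in the proof of Lemma \ref{lem triangle} show that $b_{uv}$ and $b_{vu}$ are at most $1/\widetilde W_{uv}\le 1/W_{uv}$. This gives (\ref{eqn edge}).
\end{proof}

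\begin{theorem}\label{thm identity}
For every positive weighted graph $W$ and every base vertex $q$,
$$N(W)=\frac1{Z(W)}\,\EE\Big[\det H\sum_{uv}W_{uv}Q_{uv}\Big].$$
\end{theorem}
\begin{proof}
Multiply (\ref{eqn edge}) by $W_{uv}$ and sum over all pairs. By Lemma \ref{lem foster} and Theorem \ref{thm det}, the left side becomes the right side of (\ref{eqn euler}).
\end{proof}

\begin{remark}
At the point $h_u=d_u$, the matrix $H$ is the reduced Laplacian and $\psi=\one$. In terms of the resistance function $r$, we then have
$$Q_{uv}=\tfrac14\,r(u,v)^2+\tfrac34\big(r(u,q)-r(v,q)\big)^2 .$$
So at this point $\sum W_{uv}Q_{uv}$ is the invariant $y$ of \cite{Ci}, for the edge lengths $1/W_{uv}$. Its value there counts the two-component forests \cite[Theorem C]{RSW}. By Theorem \ref{thm identity}, its average over $h$ takes all forests into account.
\end{remark}

\section{The degrees and the forest ratios}\label{sec main}

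In this section, we bound $N(W)$ from below in terms of the degrees, and we deduce the answer to Question \ref{question}.

\begin{theorem}\label{thm components}
For every weighted graph $W$ and every vertex $q$,
$$N(W)\ge\frac12\sum_{u\ne q}\frac1{1+d_u}.$$
\end{theorem}
\begin{proof}
Both sides are continuous in $W$, since $Z(W)\ge1$. So we may assume that $W$ is positive. By the inequality of arithmetic and geometric means,
$$Q_{uv}\ge\frac12\Big(\frac{\psi_u}{\psi_v}b_{uv}^2+\frac{\psi_v}{\psi_u}b_{vu}^2\Big).$$
For $u\in U$, Lemma \ref{lem foster}, the Cauchy--Schwarz inequality and (\ref{eqn harmonic}) give
$$1\le\Big(\sum_{v\ne u}W_{uv}\frac{\psi_v}{\psi_u}\Big)\Big(\sum_{v\ne u}W_{uv}\frac{\psi_u}{\psi_v}b_{uv}^2\Big)
=h_u\sum_{v\ne u}W_{uv}\frac{\psi_u}{\psi_v}b_{uv}^2 .$$
Hence Theorem \ref{thm identity} implies that
\begin{equation}\label{eqn half}
Z(W)N(W)\ge\frac12\sum_{u\in U}\EE\Big[\frac{\det H}{h_u}\Big].
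\end{equation}

Fix $u\in U$, and put $\zeta(t)=Z(W^{u,t})$. This is a polynomial in $1/t$ with nonnegative coefficients, so it is nonincreasing. Therefore
$$(t-1-d_u)\big(\zeta(t)-\zeta(1+d_u)\big)\le0\qquad(t>0).$$
Integrate this against $p_{d_u}$, whose mean is $1+d_u$. By Theorem \ref{thm det} and Lemma \ref{lem elim}, we get
$$Z(W)=\int_0^\infty t\,\zeta(t)p_{d_u}(t)\,dt\le(1+d_u)\int_0^\infty\zeta(t)p_{d_u}(t)\,dt=(1+d_u)\,\EE\Big[\frac{\det H}{h_u}\Big].$$
Substituting this into (\ref{eqn half}) completes the proof.
\end{proof}

\begin{corollary}\label{cor product}
Let $G$ be a graph, $q$ a vertex of $G$, and $z>0$. Then
$$\frac{P_G'(z)}{P_G(z)}\ge\frac12\sum_{u\ne q}\frac1{z+\deg(u)},\qquad
P_G(z)\ge f_1\prod_{u\ne q}\Big(1+\frac z{\deg(u)}\Big)^{1/2}.$$
\end{corollary}
\begin{proof}
The first inequality follows from Theorem \ref{thm components} and (\ref{eqn dictionary}). Integrating it from $0$ to $z$ gives the second.
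\end{proof}

We are ready to prove our main result.

\begin{theorem}\label{thm main}
Let $G$ be a graph with $n$ vertices and $m$ edges. Let $1\le j\le n-1$, and put $a=\sqrt{j-1}$. Then
\begin{enumerate}
\item $\displaystyle \frac{f_{j+1}}{f_j}\ge\frac{n\,(n-1-2a-2a^2)}{4m\,(1+a)^2}$,
\smallskip
\item $\displaystyle \frac{f_{j+1}}{f_j}\ge\frac{n(n-j)}{12jm}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\rho=f_{j+1}/f_j$. Fix $0<s<1$, and let $z=s/\rho$. Let $X$ be a random variable with $\Pr(X=i)=f_{i+1}z^i/P_G(z)$. By Theorem \ref{thm logconcave}, we have $\Pr(X=i)\le s\Pr(X=i-1)$ for all $i\ge j$. Hence $\Pr(X\ge j-1+l)\le s^l$ for $l\ge1$, and the mean of $X$ satisfies
$$\frac{zP_G'(z)}{P_G(z)}\le x:=j-1+\frac s{1-s}.$$

Choose $q$ of maximum degree. The other vertices then have average degree at most $2m/n$. By Corollary \ref{cor product} and convexity,
$$x\ge\frac{n-1}2\cdot\frac{z}{z+2m/n}.$$
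Solving for $1/z=\rho/s$, we obtain
$$\rho\ge\frac{ns\,(n-1-2x)}{4mx}.$$
If $j\ge2$, take $s=a/(1+a)$, so that $x=a(1+a)$. If $j=1$, let $s\to0$. In both cases we get part (1).

If $n\le12j$, then (\ref{eqn double}) gives $\rho\ge(n-j)/m$, which implies part (2). Suppose that $n>12j$. Since $a\le a^2=j-1$, we have $n-1-2a-2a^2\ge n-4j\ge2n/3$. Also $(1+a)^2\le2j$. So part (1) gives $\rho\ge n^2/(12jm)$.
\end{proof}

The following corollary extends \cite[Theorem B]{RSW} to any number of components.

\begin{corollary}\label{cor cut}
Let $G$ have average degree $\bar d$, and let $F$ be a uniformly random forest of $G$ with $j+1$ components. Then the expected value of $|\partial F|$ is at most $6j\bar d$. If $j\to\infty$ and $j=o(n)$, it is at most $(2+o(1))j\bar d$, uniformly in $G$.
\end{corollary}
\begin{proof}
By (\ref{eqn double}), the expected value is $(n-j)f_j/f_{j+1}$. Apply Theorem \ref{thm main}.
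\end{proof}

\section{Edge connectivity and complete graphs}\label{sec sharp}

In this section, we show in what sense the results of \S\ref{sec main} are best possible.

Let $\Lambda(G)$ be the edge connectivity of $G$. The following upper bound is standard. The count behind it is used in \cite{LoP}, and the case $j=1$ corresponds to \cite[Theorem 6.9(4)]{Ci}.

\begin{lemma}\label{lem upper}
For $1\le j\le n-1$, we have $\displaystyle\frac{f_{j+1}}{f_j}\le\frac{2(n-j)}{(j+1)\Lambda(G)}$.
\end{lemma}
\begin{proof}
If $c(F)=j+1$, then at least $\Lambda(G)$ edges leave each component of $F$. So $|\partial F|\ge(j+1)\Lambda(G)/2$, and the result follows from (\ref{eqn double}).
\end{proof}

For example, if $G$ is $d$-regular and $\Lambda(G)=d$, then all of its forest ratios are now known to within a factor of $12$:
$$\frac{n-j}{6jd}\le\frac{f_{j+1}}{f_j}\le\frac{2(n-j)}{(j+1)d}.$$

For the constants we need two classical facts about complete graphs.

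\begin{theorem}\cite{Re}, \cite{Br}; see also \cite{LuP}\label{thm complete}
As $n\to\infty$, the complete graph $K_n$ has $(1+o(1))\sqrt e\,n^{n-2}$ forests. If $j=o(n)$, then
$$f_j(K_n)=(1+o(1))\frac{n^{n-2}}{2^{j-1}(j-1)!}.$$
\end{theorem}

\begin{theorem}\label{thm sharp}
The following statements hold.
\begin{enumerate}
\item Let $m\ge n\ge3$ and $1\le j\le n-1$. The minimum of $f_{j+1}/f_j$ over the graphs with $n$ vertices and $m$ edges lies between $\frac{n(n-j)}{12jm}$ and $\frac{2n(n-j)}{jm}$.
\item Let $j\to\infty$ and $j=o(n)$. The infimum of $m\,f_{j+1}/f_j$ over the graphs with $n$ vertices is $(1+o(1))\frac{n^2}{4j}$.
\item The maximum, over the simple graphs with $n$ vertices, of the probability that a uniformly random forest is connected tends to $e^{-1/2}$ as $n\to\infty$.
\end{enumerate}
Moreover, the constant $\frac12$ in Theorem \ref{thm components} and Corollary \ref{cor product} cannot be increased.
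\end{theorem}
\begin{proof}
The lower bounds in parts (1) and (2) are given by Theorem \ref{thm main}.

For the upper bound in part (1), distribute $m$ edges as evenly as possible over the $n$ sides of an $n$-cycle. The resulting graph has $\Lambda\ge2\lfloor m/n\rfloor\ge m/n$, and Lemma \ref{lem upper} applies. For the upper bound in part (2), take $K_n$. Its $j$-th forest ratio is $(1+o(1))/(2j)$, by Theorem \ref{thm complete}.

The probability in part (3) is $f_1/P_G(1)$. In a simple graph all degrees are at most $n-1$, so Corollary \ref{cor product} bounds it by $(1-1/n)^{(n-1)/2}$. This bound tends to $e^{-1/2}$, and so does the probability for $K_n$, by Theorem \ref{thm complete}. A constant $c>\frac12$ in place of $\frac12$ would give the limit $e^{-c}$ for the bound, which is impossible.
\end{proof}

For fixed $j\ge2$ and $n\to\infty$, Theorem \ref{thm main} differs from the value for $K_n$ by the factor $(1+\sqrt{j-1})^2/j\le2$. A constant factor also remains when $j$ is proportional to $n$. On the other hand, the bound of \cite[Theorem 6.9(3)]{Ci} for $j=1$ is an equality for $K_n$. Together with Theorem \ref{thm sharp}, this suggests the following exact statement, which we have not proved.

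\begin{conjecture}
For all $1\le j\le n-1$, the complete graph minimizes $m\,f_{j+1}/f_j$ among the graphs with $n$ vertices.
\end{conjecture}

\end{document}
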